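\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\df}{def}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title{Nearly Tight Approximation Bounds for the\\
Stackelberg Minimum Spanning Tree Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network pricing games model a seller who owns part of a network and faces a
customer who buys optimally. In the Stackelberg minimum spanning tree game
(StackMST), a graph on $n$ vertices has red edges with fixed costs and blue
edges that a leader may price. A follower buys a minimum spanning tree, and
the leader wants to maximize the total price of the blue edges in it.
Cardinal et al.\ (WADS 2007) showed that the problem is APX-hard and that a
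single price for all blue edges gives an $O(\log n)$-approximation. They left
open where between these bounds its approximability lies.

We determine it up to a power of $\log\log n$. Under the Exponential Time
Hypothesis, no efficient algorithm achieves the ratio
$\log n/(\log\log n)^{\alpha}$, for some constant $\alpha$. With a fixed
number $L$ of red costs, the ratio $L/(\log L)^{\alpha}$ is NP-hard, whereas a
single price achieves $L$. We also show that some loss of this kind is
necessary, by giving an $O(\log n/\sqrt{\log\log n})$-approximation.
\end{abstract}

\section{Introduction}

In a network pricing game, a \emph{leader} sets prices on some edges of a
network, and a \emph{follower} then buys a cheapest subnetwork of a prescribed
type. In the \emph{Stackelberg minimum spanning tree game} (StackMST), the
input is an undirected multigraph $G=(V,R\cup B)$ with $n=|V|$. The \emph{red}
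edges $R$ connect $V$ and have positive rational costs. The leader assigns
nonnegative prices to the \emph{blue} edges $B$. The follower buys a minimum
spanning tree (MST), preferring blue edges in case of ties. The leader seeks to
maximize the \emph{revenue}, which is the total price of the blue edges bought.
Games of this kind arise in setting road tolls~\cite{LMS} and in selling links
of a communication network~\cite{Card}.

StackMST was introduced by Cardinal et al.~\cite{Card}. They proved that it is
APX-hard, and they analyzed the algorithm that gives all blue edges the best
common price. Its ratio is $O(\log n)$, and it is also at most the number $L$
of distinct red costs. They showed that a natural LP relaxation does no better,
and asked whether a constant ratio is possible. Bil\`o et al.~\cite{Bilo} list
this as the most important question about the game. To the best of our
knowledge, APX-hardness and $O(\log n)$ are still the best published bounds for
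general graphs.

MST interdiction, where one deletes edges within a budget to make the MST
heavy, was long in a similar state. There too, the edge weights divide the
problem into levels, and the best single level gives a logarithmic
ratio~\cite{FS}. Zenklusen~\cite{Zen} obtained a constant ratio by working with
the nested connected components of all levels together, and by selecting
components that are efficient on many levels at once. It is natural to ask how
much can be gained in the same way in the pricing game. We show that the gain
is a power of $\log\log n$.

\subsection{Our results and techniques}

Our main result says that a single price is almost the best that an efficient
algorithm can do. Logarithms are to base two, and $|\varphi|$ is the size of a
formula $\varphi$.

\begin{theorem}\label{thm:hard}
There is a constant $\alpha$ for which the following hold.
\begin{enumerate}
\item[(i)] StackMST has no polynomial-time
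$\log n/(\log\log n)^{\alpha}$-approximation, unless 3SAT can be solved in time
$2^{O(|\varphi|^{\delta})}$ for every $\delta>0$.
\item[(ii)] For every $\varepsilon\in(0,1)$, StackMST has no polynomial-time
$(\log n)^{1-\varepsilon}$-approximation, unless NP has deterministic
quasi-polynomial algorithms.
\item[(iii)] For every sufficiently large fixed $L$, it is NP-hard to
approximate StackMST within $L/(\log L)^{\alpha}$ on instances with at most $L$
distinct red costs.
\end{enumerate}
\end{theorem}

The alternative in (i) would refute the Exponential Time Hypothesis
(ETH)~\cite{IP}. Our second result shows that (i) cannot be improved to
$\Omega(\log n)$.

\begin{theorem}\label{thm:alg}
StackMST has a polynomial-time $O(\log n/\sqrt{\log\log n})$-approximation.
\end{theorem}

Under ETH, the best possible ratio is therefore
$\log n/(\log\log n)^{\Theta(1)}$.

Both proofs start from the viewpoint of~\cite{Zen}. We write the revenue as a
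weighted count of the components in a chain of nested partitions, one for each
level. A solution beats a single price only if the same vertices lie in small,
and hence efficient, components on many levels. Our algorithm finds such nested
components on $\Theta(\log\log n)$ consecutive levels. Our reduction makes it
hard to decide whether they exist on all $L$ levels. As in~\cite{Zen}, its
analysis follows the hierarchy of components and bounds the losses of all
levels by one term at the top. We do not use the submodular minimization step
of~\cite{Zen}.

The reduction faces two difficulties. The first is that the leader can form
components that we did not intend. We deal with this through a zero-sum
problem. Some nodes, called \emph{particles}, carry integer vectors, and the
others are called \emph{hubs}. If the vectors in a component do not cancel,
then its particles are spread unevenly over its hubs on later levels. A concave
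potential shows that this can happen only a few times on average.

The second difficulty is that a small fraction of the particles can be put into
zero-sum sets even when the formula is unsatisfiable. If every level posed an
independent test, the leader could collect this fraction $L$ times. We
therefore attach a test to every dyadic interval of levels, and keep it in
force throughout the interval. Each level is subject to only $\log L$ tests, so
the intended components stay small. But vertices that earn revenue in the first
half of an interval can rarely earn again in the second half.

We have made no attempt to minimize $\alpha$.

\subsection{Further related work}

StackMST is NP-hard on planar graphs and polynomially solvable for bounded
treewidth~\cite{Planar}. It has a constant-factor approximation when the blue
graph is complete~\cite{Bilo}. Briest, Hoefer and Krysta~\cite{BHK} extended
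the logarithmic guarantee of a single price to general network pricing games.
For a follower who buys a shortest path, see the logarithmic approximation
of~\cite{RSM} and the hardness factor $2-\varepsilon$ of~\cite{BCKLN}.

For MST interdiction, the ratio $14$ of~\cite{Zen} was lowered to $4$ by
Linhares and Swamy~\cite{LS} and recently to $2+\varepsilon$ by Luo et
al.~\cite{Luo}. Theorem~\ref{thm:hard} thus separates pricing from interdiction
by an almost logarithmic factor.

We borrow two standard tools. The hardness of our zero-sum problem passes
through set packing, with gadgets in the spirit of~\cite{Feige,HSS}. To keep
the instance small we use small-bias sample spaces~\cite{NN,AGHP}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} expresses the revenue in terms of components.
Section~\ref{sec:outline} derives Theorem~\ref{thm:hard} from one gap
reduction, which is described in Section~\ref{sec:red} and analyzed in
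Section~\ref{sec:analysis}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}
and depends only on Section~\ref{sec:prelim}. The hardness of the zero-sum
problem is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $\OPT$ be the maximum revenue, and let $R_{<w}$ be the set of red edges of
cost less than $w$. For a forest $F\subseteq B$ and $e\in F$, put
\[
\pi_F(e)=\max\{w \mid e\text{ is a bridge of }(V,F\cup R_{<w})\},
\qquad \val(F)=\sum_{e\in F}\pi_F(e).
\]
The number $\pi_F(e)$ is a red cost, and it does not decrease when other edges
are deleted from $F$. By~\cite[Lemma~2]{Card}, $\OPT=\max_F\val(F)$. Moreover,
the leader earns $\val(F)$ by pricing each $e\in F$ at $\pi_F(e)$ and all other
blue edges above every red cost.

Fix thresholds $w_0>\dots>w_{L-1}$. The \emph{nodes of level $\ell$} are the
connected components of $(V,R_{<w_\ell})$, so later levels are finer and
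cheaper. Given $F$, let $F_\ell=\{e\in F\mid \pi_F(e)=w_\ell\}$. Let $G_\ell$
be the graph on the nodes of level $\ell$ formed by the edges $e\in F$ with
$\pi_F(e)<w_\ell$. Its connected components are the \emph{components of level
$\ell$}. We view nodes and components as subsets of $V$ that remember their
level. A node or component $S$ of level $\ell$ has \emph{weight} $w(S)=w_\ell$.

Every edge of $F_\ell$ is a bridge of $(V,F\cup R_{<w_\ell})$, so $F_\ell$
forms a forest on the components of level $\ell$. Each tree of this forest,
including each tree without edges, lies within one component of every earlier
level. Choose a root in every tree and call the other components \emph{paid}.
Matching each paid component with the edge to its parent gives
\begin{equation}\label{eq:levels}
\sum_{\ell=0}^{L-1}w_\ell|F_\ell|=\sum_{S\text{ paid}}w(S).
\end{equation}
If every red cost is a threshold, then this sum is $\val(F)$.
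Equation~\eqref{eq:levels} takes the place of the level formula for the MST
weight in~\cite{Zen}.

\section{Outline of our approach}\label{sec:outline}

The following theorem is the core of the paper. We first show that it implies
Theorem~\ref{thm:hard}.

\begin{theorem}\label{thm:gap}
There is a constant $\beta\ge1$ with the following property. Given a 3SAT
formula $\varphi$ and an integer $K\ge2$, with $L=2^K$, one can construct in
deterministic time $2^{O(LK\log|\varphi|)}$ a StackMST instance with $L$
distinct red costs and $L\le\log n\le\beta LK\log|\varphi|$, such that
\begin{enumerate}
\item[(a)] $\OPT\ge L/2$ if $\varphi$ is satisfiable, and
\item[(b)] $\OPT\le K^{\beta}$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\alpha=\beta+3$. An algorithm with ratio below $g=L/(2K^\beta)$ on these
instances decides whether $\varphi$ is satisfiable. We may assume that
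$|\varphi|$ is large.

For (i), fix $\delta>0$ and take $K=\lceil(\delta/2)\log|\varphi|\rceil$. The
reduction takes time $2^{O(|\varphi|^\delta)}$. We have $\log n=O(LK^2)$ and
$K\le\log\log n$, so $g=\Omega(\log n/(\log\log n)^{\beta+2})$.

For (ii), take $K=\lceil(2/\varepsilon)\log\log|\varphi|\rceil$. The time is
quasi-polynomial, and $\log|\varphi|\le L^{\varepsilon/2}$. Hence
$(\log n)^{1-\varepsilon}\le\beta KL^{1-\varepsilon/2}<g$.

For (iii), round the given $L$ down to a power of two. The time is polynomial,
and the gap is at least $L/(4(\log L)^\beta)$.
\end{proof}

The reduction starts from the zero-sum problem in the next lemma, which is
proved in Appendix~\ref{app}. We write $[N]=\{1,\dots,N\}$, call its elements
\emph{items}, and put $v(Z)=\sum_{a\in Z}v_a$.

\begin{lemma}\label{lem:base}
Given $\varphi$ and $K\ge2$, with $L=2^K$, one can compute in time
$L^{O(1)}|\varphi|^{O(\log K)}$ positive integers $q\le K^{O(1)}$ and $M$, and
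$N=qM$ integer vectors $v_1,\dots,v_N$ with $\|v_a\|_1\le D:=q+K$, such that
the following hold.
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then $[N]$ has a partition
$Z_0,Z_1,\dots,Z_{M'}$ with $(1-\frac1{2K})M\le M'<M$, where $v(Z_i)=0$ for all
$i$ and $|Z_i|=q$ for $i\ge1$.
\item[(b)] Otherwise, all pairwise disjoint sets $Z_1,Z_2,\ldots\subseteq[N]$
of size at most $L$ satisfy
\[
\sum_i|Z_i|\le\frac{N}{24K}+3D^2\sum_i\|v(Z_i)\|_1 .
\]
\end{enumerate}
\end{lemma}

\section{Reduction proving Theorem~\ref{thm:gap}}\label{sec:red}

Let $Q$ be the smallest power of two with $Q\ge6L^2DN$, and let
$\Gamma=\{-1,1\}\times\mathbb{F}_Q\times\mathbb{F}_Q$. For $1\le t<L$, let
$k(t)$ be the largest $k$ such that $2^k$ divides $t$, and let
\[
\Omega_t=\{0,\dots,k(t)\}\times\Gamma\times[DN].
\]
Note that $|\Omega_t|\le Q^3$. We also put $k(0)=K-1$.

We build a rooted forest with levels $0,\dots,L-1$, whose nodes are \emph{hubs}
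and \emph{particles}. Each particle $p$ has a \emph{scale} in
$\{0,\dots,K-1\}$, an item $a(p)$, and a \emph{range} $H(p)$, which is a
nonempty set of hubs of its level. Particles are created in batches called
\emph{seeds}. A seed of time $t$ consists of $(k(t)+1)N$ particles of level $t$
with a common range, one for each scale $j\le k(t)$ and each item. We write
$\sigma(p)$ for the seed of $p$. Finally, $p$ has a \emph{multiplicity
function} $m_p\colon\Gamma\to\{0,\dots,2D\}$ with average $D$. It depends only
on $\sigma(p)$ and $a(p)$, and is specified below.

Level $0$ consists of $M$ hubs and one seed, whose range is the set of all
these hubs. For $t\ge1$, the nodes of level $t-1$ get children as follows.
\begin{itemize}
\item A hub $u$ is \emph{copied}: its children are the hubs $(u,\omega)$ for
$\omega\in\Omega_t$.
\item A particle $p$ of scale greater than $k(t)$ is also \emph{copied}. Its
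children are the particles $(p,\omega)$ for $\omega\in\Omega_t$. They inherit
the scale, item and seed of $p$, and the range of $(p,\omega)$ is
$H(p)\times\{\omega\}$.
\item A particle $p$ of scale $j\le k(t)$ \emph{expires}. For each
$\gamma\in\Gamma$ it produces $m_p(\gamma)$ new seeds of time $t$, with range
$H(p)\times\{j\}\times\{\gamma\}\times[DN]$. The particles of these seeds are
its children.
\end{itemize}
Thus particles of scale $j$ are replaced every $2^j$ levels. An expiring
particle has $D|\Gamma|(k(t)+1)N=|\Omega_t|$ children, like every other node of
its level.

We now specify the multiplicities. Level $t$ has at most $Q^{3t+1}$ nodes, and
the vectors $v_a$ together use at most $DN\le Q$ coordinates. So we can assign
distinct polynomials $f_{\sigma,i}$ over $\mathbb{F}_Q$ of degree less than
$3L$ to the pairs $(\sigma,i)$ of a seed of time $t$ and a coordinate. Identify
$\mathbb{F}_Q$ with $\mathbb{F}_2^{\log Q}$, and for
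$\gamma=(\gamma_0,\gamma_1,\gamma_2)$ put
\[
\chi_\gamma(\sigma,i)=\gamma_0\,(-1)^{\langle\gamma_2,f_{\sigma,i}(\gamma_1)\rangle},
\qquad
m_p(\gamma)=D+\sum_i v_{a(p)}(i)\,\chi_\gamma(\sigma(p),i).
\]
This is an integer between $0$ and $2D$, and its average is $D$ because of the
sign $\gamma_0$. Below, $\gamma$ is always uniformly distributed in $\Gamma$.

For a set $P$ of particles of the same level and scale, define its
\emph{defect} by
\[
\df(P)=\sum_\sigma\Bigl\|\sum_{p\in P:\ \sigma(p)=\sigma}v_{a(p)}\Bigr\|_1 .
\]

\begin{lemma}\label{lem:var}
If $\df(P)=0$, then $\sum_{p\in P}m_p(\gamma)=D|P|$ for all $\gamma$. If
$|P|\le L$, then this sum has variance at least $\df(P)/2$.
\end{lemma}

\begin{proof}
All seeds that occur in $P$ have the same time. The sum equals
$D|P|+\sum_{\sigma,i}z_{\sigma,i}\chi_\gamma(\sigma,i)$ for an integer vector
$z$ with $\|z\|_1=\df(P)\le D|P|$. This gives the first claim. For distinct
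pairs,
\[
\E[\chi_\gamma(\sigma,i)\chi_\gamma(\sigma',i')]
=\Pr[f_{\sigma,i}(\gamma_1)=f_{\sigma',i'}(\gamma_1)]
\le\frac{3L}{Q}\le\frac1{2LD}.
\]
So the variance is at least $\|z\|_2^2-\|z\|_1^2/(2LD)$. As $z$ is integral,
$\|z\|_2^2\ge\|z\|_1$, and the second claim follows.
\end{proof}

The vertex set $V$ of the StackMST instance is level $L-1$ of the forest, and
we identify each node with the set of vertices below it. Let $Y\subseteq V$ be
the set of hubs of level $L-1$. The \emph{mass} of $A\subseteq V$ is
$\mu(A)=|A|/|Y|$. Let $w_\ell$ be the common mass of the nodes of level $\ell$.
On every level, the hubs have total mass $1$ and the particles of each scale
have total mass $q$. Hence $\mu(V)=1+Kq$.

We join the nodes of level $0$ by a tree of red edges of cost $w_0$. For
$\ell\ge1$, we join the children of each node of level $\ell-1$ by a tree of
red edges of cost $w_\ell$. The nodes of the forest are then exactly the nodes
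in the sense of Section~\ref{sec:preliminaries-ref}.

Each particle $p\in V$ is joined by a blue edge to each hub in $H(p)$. By
induction on the levels, a particle $p$ and a hub $u$ of the same level have a
blue edge between them if and only if $u\in H(p)$.

We have $2^L\le n\le Q^{3L}$ and $\log Q=O(K\log|\varphi|)$. This gives the
bounds on size and time in Theorem~\ref{thm:gap}.

\section{Analysis of the reduction}\label{sec:analysis}

\subsection{Satisfiable formulas}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
For each level and each scale $j$, we partition the hubs and the particles of
scale $j$ into \emph{teams}. A team consists of a set $H$ of hubs and a set $P$
of particles such that $|P|=q|H|$, $\df(P)=0$, and $H\subseteq H(p)$ for all
$p\in P$.

Take the partition from Lemma~\ref{lem:base}(a). To \emph{deal} a seed to a
list of $M$ hubs in its range means to do the following for each scale of the
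seed. For $i\in[M']$, the $i$th hub forms a team with the particles whose items
are in $Z_i$. The last $M-M'$ hubs form one team with the $q(M-M')$ particles
whose items are in $Z_0$. We call this last team \emph{shared}.

On level $0$, we deal the only seed to the $M$ hubs. Now let $(H,P)$ be a team
of level $t-1$ and scale $j$. If $j>k(t)$, it gives the teams
$(H\times\{\omega\},P\times\{\omega\})$, which count as shared if $(H,P)$ does.
If $j\le k(t)$, then by Lemma~\ref{lem:var} the particles in $P$ produce
exactly $Dq|H|$ seeds for each $\gamma$. We split the $DqM|H|$ hubs in
$H\times\{j\}\times\{\gamma\}\times[DN]$ into lists of length $M$ and deal one
of these seeds to each list. Every hub of level $t$ is in exactly one list, so
this defines the teams of level $t$.

Suppose that a particle and a hub of level $t\ge1$ are in a common team, or
that the particle's seed has time $t$ and was dealt to a list containing the
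hub. Then their parents are in a common team. By induction, so are their
ancestors on every earlier level.

Call a hub \emph{good} if none of its $K$ teams is shared. For each level and
scale, a fraction $1-M'/M\le1/(2K)$ of the hubs are in shared teams. So at
least half of the hubs of each level are good. For a good hub $u$ of level
$\ell$, let $S(u)\subseteq V$ be the union of its teams. Its team of scale $0$
comes from a seed of time $\ell$. Choose a blue edge $e(u)$ between a particle
of this team and the last hub in the list of that seed, which is not good.

The edge $e(u)$ leaves $S(u)$. No other edge chosen on level $\ell$ meets
$S(u)$. An edge chosen on a later level has both ends in one team of level
$\ell$, so it does not leave $S(u)$. In particular, all chosen edges are
distinct.

Price the edges chosen on level $\ell$ at $w_\ell$, and all other blue edges
above $w_0$. Red edges leaving $S(u)$ cost at least $w_\ell$. So $e(u)$ is the
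first edge of this cut that Kruskal's algorithm examines, and it is bought.
Every level therefore contributes at least $1/2$ to the revenue.
\end{proof}

\subsection{A potential function}

For the rest of Section~\ref{sec:analysis}, let $\varphi$ be unsatisfiable and
fix a forest $F\subseteq B$. A component is \emph{small} if it has at least $2$
and at most $L$ nodes. If a small component contains a particle $p$, then it
also contains a hub in $H(p)$. Let $x_j(S)$ be the number of particles of scale
$j$ among the nodes of a component $S$.

An \emph{interval of scale $k$} is a set of levels $I=\{t,\dots,b\}$ where
$2^k$ divides $t$ and $b=t+2^k-1$. Let $k<K$. Between the levels of $I$, only
particles of scale less than $k$ expire. Hence the set $X_I$ of vertices lying
in particles of scale at most $k$ is the same on all levels of $I$. If $I_1$
and $I_2$ are the halves of an interval of scale $k+1$, then $X_{I_1}=X_{I_2}$,
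since exactly the scales up to $k$ expire between them.

A \emph{packing in $I$} is a family $\A$ of pairwise disjoint components with
levels in $I$. Adding all components of level $b$ that are disjoint from its
members gives a partition $\A^*$ of $V$.

By induction on the level, the ranges of two particles of the same level and
scale are equal or disjoint. A \emph{class of scale $j$} is the union of such a
range with all particles of scale $j$ that have this range. The classes of one
level and scale are pairwise disjoint subsets of $V$. When particles are
copied, each new class lies in an old class of the same scale.

Now let $C$ be a class of level $t-1$ and scale $j\le k(t)$, with range $H$.
For $\gamma\in\Gamma$, consider the hubs
$H\times\{j\}\times\{\gamma\}\times[DN]$ together with all seeds of time $t$
that have this range. We call their union a \emph{cohort of time $t$}. It is a
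subset of $C$, and the cohorts of time $t$ are pairwise disjoint. Every class
of level $t$ and scale $j'\le k(t)$ consists of the hubs of one cohort and its
particles of scale $j'$. By convention, $V$ is the only cohort of time $0$ and
the only component of level $-1$.

For $x,y\ge0$ let
\[
\psi(x,y)=\inf_{\theta\ge0}\bigl(\theta x+2Le^{-\theta}y\bigr).
\]
This function is nonnegative, nondecreasing, concave and positively
homogeneous, and therefore superadditive. For $y>0$ and $x\le2Ly$ we have
\begin{equation}\label{eq:psi}
\psi(x,y)=x\ln(2eLy)-x\ln x .
\end{equation}
For $A\subseteq V$ let $\psi(A)=\psi(\mu(A\setminus Y),\mu(A\cap Y))$. Then
\begin{equation}\label{eq:split}
\sum_i\psi(A_i)\le\psi(A)
\qquad\text{for pairwise disjoint }A_1,A_2,\ldots\subseteq A.
\end{equation}
If $A$ is a union of nodes of a given level, with particle set $P$, we also put
\[
\psi^+(A)=\E\,\psi\Bigl(\sum_{p\in P}\mu(p)\frac{m_p(\gamma)}{D},\ \mu(A\cap Y)\Bigr).
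\]
By concavity, $\psi^+(A)\le\psi(A)$. Copies inherit their multiplicity
function. Hence~\eqref{eq:split} also holds for $\psi^+$ when the $A_i$ belong
to a later level, provided that the particles of $A$ have only been copied in
between.

For a component $S$, let
\[
\Psi_j(S)=\sum_C\psi(S\cap C),\qquad \Psi_j^+(S)=\sum_C\psi^+(S\cap C),
\]
where $C$ runs over the classes of scale $j$ on the level of $S$. The next
lemma shows that $\Psi^+_j$ is the potential that remains when the particles of
scale $j$ expire.

\begin{lemma}\label{lem:step}
Let $1\le t<L$ and let $S$ be a component of level $t-1$. For each
$j'\le k(t)$,
\begin{equation}\label{eq:step}
\sum_{C'}\psi(S\cap C')=\frac1{k(t)+1}\sum_{j\le k(t)}\Psi_j^+(S),
\end{equation}
where $C'$ runs over the classes of level $t$ and scale $j'$. Moreover, for
$k(t)\le k<K$,
\begin{equation}\label{eq:mono}
\sum_{S'}\sum_{j\le k}\Psi_j(S')\le\sum_{j\le k}\Psi_j(S),
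\end{equation}
where $S'$ runs over the components of level $t$ contained in $S$.
\end{lemma}

\begin{proof}
Let $C'$ belong to the cohort given by an expiring class $C$ and by $\gamma$.
Put $\rho=1/((k(t)+1)|\Gamma|)$. Then $C'$ contains a fraction $\rho$ of each
hub of $C$ and a fraction $\rho\, m_p(\gamma)/D$ of each particle $p$ of $C$.
By homogeneity, summing $\psi(S\cap C')$ over $\gamma$ gives
$\psi^+(S\cap C)/(k(t)+1)$; cohorts without particles contribute zero. Summing
over $C$ gives~\eqref{eq:step}.

In~\eqref{eq:mono}, the scales up to $k(t)$ are handled together
by~\eqref{eq:split}, \eqref{eq:step} and $\psi^+\le\psi$. Each larger scale is
handled by~\eqref{eq:split} alone.
\end{proof}

Let $\Phi(t)$ be the sum of the left side of~\eqref{eq:step} over all
components $S$ of level $t-1$. It does not depend on $j'$, and
$\Phi(0)=\psi(q,1)$. For an interval $I=\{t,\dots,b\}$ of scale $k<K$, define
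its \emph{loss} $\lambda(I)$ and the total loss of its subintervals by
\[
\lambda(I)=\Phi(t)-\sum_{S\text{ of level }b}\Psi_k^+(S),
\qquad
\Lambda(I)=\sum_{\text{intervals }J\subseteq I}\lambda(J).
\]

\begin{lemma}\label{lem:loss}
Let $I=\{t,\dots,b\}$ be an interval of scale $k<K$.
\begin{enumerate}
\item[(i)] Every packing $\A$ in $I$ satisfies
$\sum_{S\in\A}(\Psi_k(S)-\Psi_k^+(S))\le\lambda(I)$. In particular,
$\lambda(I)\ge0$.
\item[(ii)] $\Lambda(I)=(k+1)\Phi(t)-\sum_{S\text{ of level }b}\sum_{j\le k}\Psi_j^+(S)$.
\item[(iii)] The losses of all intervals of scale less than $K$ sum to at most
$2D^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Particles of scale $k$ are only copied within $I$. So~\eqref{eq:split} gives
$\sum_{S\in\A^*}\Psi_k(S)\le\Phi(t)$, and its version for $\psi^+$ gives
$\sum_{S\in\A^*}\Psi^+_k(S)\ge\sum_{S\text{ of level }b}\Psi^+_k(S)$.
Subtracting, and dropping the nonnegative terms of $\A^*\setminus\A$, proves
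(i).

For $t<t'\le b$, exactly one subinterval of each scale $0,\dots,k(t')$ starts
at $t'$, and exactly one ends at $t'-1$. The corresponding terms of
$\Lambda(I)$ cancel by~\eqref{eq:step}, which proves (ii). The same
cancellation over all levels bounds the sum in (iii) by $K\Phi(0)$. Taking
$\theta=\ln(2L)$ shows $\Phi(0)\le q\ln(2L)+1\le2qK$.
\end{proof}

\subsection{Components that cause a loss}

In this subsection, $I=\{t,\dots,b\}$ is an interval of scale $k<K$, and $\A$
is a packing of small components in $I$. For a component $S$ with level in $I$,
let $\bar x(S)$ be the average of $x_0(S),\dots,x_k(S)$. Thus
$\mu(S\cap X_I)=(k+1)\,w(S)\,\bar x(S)$. We call $S$ \emph{balanced} (for $I$)
if $|x_j(S)-\bar x(S)|\le\bar x(S)/2$ for all $j\le k$.

\begin{lemma}\label{lem:bal}
The unbalanced members $S$ of $\A$ satisfy
$\sum_S\mu(S\cap X_I)\le2K^2\Lambda(I)$.
\end{lemma}

\begin{proof}
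For $S\in\A^*$ and a cohort $W$ of time $t$, let $x_j(S,W)$ and $y(S,W)$ count
the particles of scale $j$ and the hubs of $S$ that lie in $W$. Let
$\bar x(S,W)$ be the average of the $x_j(S,W)$ over $j\le k$. Put
\[
\Delta(S)=w(S)\sum_W\Bigl[(k+1)\,\psi\bigl(\bar x(S,W),y(S,W)\bigr)
-\sum_{j\le k}\psi\bigl(x_j(S,W),y(S,W)\bigr)\Bigr].
\]
By concavity, $\Delta(S)\ge0$. We claim that
$\sum_{S\in\A^*}\Delta(S)\le\Lambda(I)$.

For the first terms, note that
\[
w(S)\,\psi\bigl(\bar x(S,W),y(S,W)\bigr)
=\psi\Bigl(\frac{\mu(S\cap W\cap X_I)}{k+1},\ \mu(S\cap W\cap Y)\Bigr).
\]
By superadditivity, the sum of the right side over $S$ and $W$ does not
decrease if we replace $\A^*$ by the components of level $t-1$. It then equals
$\Phi(t)$, because every seed has equally many particles of each of its scales.
So the first terms sum to at most $(k+1)\Phi(t)$.

For the second terms, note that each class of scale $j\le k$ with level in $I$
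lies in one cohort of time $t$, by induction on the level.
By~\eqref{eq:split}, these terms sum to at least
$\sum_{S\in\A^*}\sum_{j\le k}\Psi_j(S)$. By repeated use of~\eqref{eq:mono},
this is at least $\sum_{S\text{ of level }b}\sum_{j\le k}\Psi^+_j(S)$. The
claim now follows from Lemma~\ref{lem:loss}(ii).

Let $S\in\A$ be unbalanced, so that $\bar x(S)>0$. As $S$ is small,
$\bar x(S,W)>0$ implies $y(S,W)\ge1$, and~\eqref{eq:psi} applies. The log-sum
inequality and Pinsker's inequality give
\[
\frac{\Delta(S)}{w(S)}
=\sum_{j\le k}\sum_W x_j(S,W)\ln\frac{x_j(S,W)}{\bar x(S,W)}
\ge\sum_{j\le k}x_j(S)\ln\frac{x_j(S)}{\bar x(S)}
\ge\frac{\bigl(\sum_{j\le k}|x_j(S)-\bar x(S)|\bigr)^2}{2(k+1)\bar x(S)} .
\]
The deviations $x_j(S)-\bar x(S)$ sum to zero, so their absolute values sum to
at least $\bar x(S)$. Hence
$\Delta(S)\ge w(S)\bar x(S)/(2(k+1))\ge\mu(S\cap X_I)/(2K^2)$.
\end{proof}

For $S\in\A$, group its particles of scale $k$ by class, and let $\df(S)$ be
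the sum of the defects of the groups. We call $S$ \emph{defective} (for $I$) if
$\df(S)>x_k(S)/(6D^2)$.

\begin{lemma}\label{lem:def}
The defective members of $\A$ have total weight at most $48D^4\lambda(I)$.
\end{lemma}

\begin{proof}
Let $S\in\A$ be defective. Let $C$ be a class of scale $k$ such that the
particle set $P$ of $S\cap C$ is nonempty. Then $S\cap C$ contains a hub. The
random variable $\xi=\sum_{p\in P}m_p(\gamma)/D$ has mean $|P|$ and lies in
$[0,2|P|]\subseteq[0,2L]$, so~\eqref{eq:psi} applies. The second derivative of
$x\ln x$ is at least $1/(2|P|)$ on $(0,2|P|]$. With Lemma~\ref{lem:var} we get
\[
\frac{\psi(S\cap C)-\psi^+(S\cap C)}{w(S)}
=\E[\xi\ln\xi]-|P|\ln|P|
\ge\frac{\operatorname{Var}\xi}{4|P|}
\ge\frac{\df(P)}{8D^2x_k(S)} .
\]
Summing over $C$ gives $\Psi_k(S)-\Psi_k^+(S)\ge w(S)/(48D^4)$. Now apply
Lemma~\ref{lem:loss}(i).
\end{proof}

The next lemma is the only place where we use that $\varphi$ is unsatisfiable.

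\begin{lemma}\label{lem:exact}
Let $t\ge1$, and let $U$ be a union of nodes of level $t-1$. If all members of
$\A$ lie in $U$ and none is defective, then
\[
\sum_{S\in\A}w(S)\,x_k(S)\le\frac{1}{12K}\cdot\frac{\mu(U\cap X_I)}{k+1}.
\]
\end{lemma}

\begin{proof}
Fix a seed $\sigma$ of time $t$ inside $U$ and a sequence
$\tau\in\Omega_{t+1}\times\dots\times\Omega_b$. Consider the $N$ particles
$(p,\tau)$ of level $b$, where $p\in\sigma$ has scale $k$. Let
$Z_S(\sigma,\tau)$ be the set of items of those that lie in $S$. For $S\in\A$,
these sets are pairwise disjoint and have size at most $L$.

Let $S$ have level $\ell$. Its particles of scale $k$ with a given seed and a
given range are those with a given $\sigma$ and a given prefix of $\tau$ up to
time $\ell$. Each such prefix has $w(S)/w_b$ extensions. Therefore
\[
w_b\sum_{\sigma,\tau}|Z_S(\sigma,\tau)|=w(S)\,x_k(S),\qquad
w_b\sum_{\sigma,\tau}\|v(Z_S(\sigma,\tau))\|_1=w(S)\df(S).
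\]
Also $w_b\sum_{\sigma,\tau}N=\mu(U\cap X_I)/(k+1)$. Summing
Lemma~\ref{lem:base}(b) over $\sigma$ and $\tau$ yields
\[
\sum_{S\in\A}w(S)\,x_k(S)\le\frac{\mu(U\cap X_I)}{24K(k+1)}
+3D^2\sum_{S\in\A}w(S)\df(S).
\]
Since no member is defective, the last term is at most half of the left side.
\end{proof}

\subsection{Bounding the revenue}

Let $a_j(I)$ be the maximum weight of a packing in $I$ of small components $S$
with $x_j(S)\ge1$. There are $L/2^j$ intervals of scale $j$, but together they
contribute little.

\begin{lemma}\label{lem:sum}
For each $j<K$, the sum of $a_j(I)$ over all intervals $I$ of scale $j$ is
$O(D^9)$.
\end{lemma}

\begin{proof}
Fix $f\in\{1,2,4,\dots,L/2\}$. Let $a(I)$ be the maximum weight of a packing in
$I$ of small components with $f\le x_j(S)<2f$. Let $A_k$ be the sum of $a(I)$
over the intervals of scale $k$. There are $K\le D$ values of $f$, so it
suffices to show that $A_j=O(D^8)$.

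Let $j\le k<K$, and let $I$ be an interval of scale $k+1$ with first half $I_1$
and second half $I_2$. Let $\A_1$ and $\A_2$ attain $a(I_1)$ and $a(I_2)$. Let
$\mathcal{B}$ consist of the members of $\A_2$ that lie in a member of $\A_1$.
Then $\A_1\cup(\A_2\setminus\mathcal{B})$ is a packing in $I$, so
\[
a(I_1)+a(I_2)\le a(I)+w(\mathcal{B}).
\]
Every $S\in\mathcal{B}$ has a particle of scale $j\le k$. Hence
$w(S)\le\mu(S\cap X_{I_2})=\mu(S\cap X_{I_1})$. We distinguish four kinds of
members of $\mathcal{B}$.
\begin{enumerate}
\item Those inside a member of $\A_1$ that is unbalanced for $I_1$. By
Lemma~\ref{lem:bal}, their weight is at most $2K^2\Lambda(I_1)$.
\item Those that are unbalanced for $I_2$. By the same lemma, their weight is
at most $2K^2\Lambda(I_2)$.
\item Those that are defective for $I_2$. By Lemma~\ref{lem:def}, their weight
is at most $48D^4\Lambda(I_2)$.
\item All others. They are balanced, so $x_k(S)\ge x_j(S)/3\ge f/3$. They lie
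in the union $U$ of the balanced members $T$ of $\A_1$. Each such $T$ has
$\bar x(T)\le2x_j(T)<4f$, and so $\mu(U\cap X_{I_2})/(k+1)\le4f\,a(I_1)$. By
Lemma~\ref{lem:exact}, the members of this kind have weight at most
\[
\frac3f\cdot\frac{4f\,a(I_1)}{12K}\le\frac{a(I)}{K}.
\]
\end{enumerate}
Altogether,
\[
a(I_1)+a(I_2)\le\Bigl(1+\frac1K\Bigr)a(I)+50D^4\bigl(\Lambda(I_1)+\Lambda(I_2)\bigr).
\]
Summing over $I$ and using Lemma~\ref{lem:loss}(iii) gives
$A_k\le(1+1/K)A_{k+1}+100D^7$. Every small component contains a hub, so
$A_K\le1$. Hence $A_j\le e(1+100KD^7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
Let the \emph{type} of a component be the least scale of its particles, or
$\infty$ if it has none. In~\eqref{eq:levels}, root every tree at a component
of least type. We bound the weight of the paid components.

Components with more than $L$ nodes have weight at most $\mu(V)/L$ on each
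level, and so at most $\mu(V)$ in total.

Next consider components with one node, that is, isolated nodes of $G_\ell$.
All descendants of an isolated node are isolated. Call an isolated node
\emph{fresh} if it has level $0$ or its parent is not isolated. Fresh nodes are
pairwise disjoint, so their total weight is at most $\mu(V)$. A paid isolated
node of level $\ell$ meets an edge of $F_\ell$, and is therefore fresh.

It remains to treat small components. Fix $j<K$ and an interval
$I=\{t,\dots,b\}$ of scale $j$. Consider the small components of type $j$ with
level in $I$. Let $\mathcal{T}$ consist of those that do not lie in another one
of an earlier level. This is a packing, so $w(\mathcal{T})\le a_j(I)$.

Let $T\in\mathcal{T}$ have level $\ell_0$. Up to level $b$, all nodes of $T$
are only copied. Fix $\tau\in\Omega_{\ell_0+1}\times\dots\times\Omega_b$. For
$\ell_0\le\ell\le b$, let $T_\ell$ be the copy of $T$ on level $\ell$ given by
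the prefix of $\tau$. No blue edge joins two different copies of $T$. So for
$\ell>\ell_0$, every tree of $F_\ell$ that meets $T_\ell$ lies in $T_\ell$.

Let $n_\ell$ count the components of level $\ell$ and type $j$ in $T_\ell$.
Each component counted by $n_{\ell-1}$ contains a tree in $T_\ell$ that has a
particle of scale $j$. The root of this tree is unpaid, and it has type $j$
because no smaller scale occurs in $T_\ell$. Hence at most $n_\ell-n_{\ell-1}$
of the components counted by $n_\ell$ are paid. Over the levels
$\ell_0<\ell\le b$, these numbers add up to at most $n_b$.

Now multiply by $w_b$ and sum over $\tau$ and $T$. It follows that the paid
small components of type $j$ with level in $I$, other than those in
$\mathcal{T}$, weigh no more than the components of level $b$ and type $j$
inside members of $\mathcal{T}$. Each of the latter is small or is an isolated
node. The small ones have weight at most $a_j(I)$. Each isolated one lies in a
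fresh node with level in $I$.

Summing over $I$ and $j$ and applying Lemma~\ref{lem:sum}, we obtain
\[
\val(F)\le(K+2)\,\mu(V)+2\sum_{j<K}\ \sum_{I\text{ of scale }j}a_j(I)
=O(D^{10})=K^{O(1)}. \qedhere
\]
\end{proof}

\section{An $O(\log n/\sqrt{\log\log n})$-approximation}\label{sec:alg}

We now consider an arbitrary instance with $\OPT>0$. We may assume that $n$ is
large, since instances of bounded size can be solved by enumeration. At the
loss of a factor of two, we round all red costs down to powers of two. Put
\[
h=\lfloor\tfrac14\log\log n\rfloor,\qquad s=\lceil\sqrt h\,\rceil,
\]
and let $L$ be the least multiple of $h$ with $L\ge1+\log n$. Let
$w_0\le\OPT$ be the largest value of a forest with one edge, and use the
thresholds $w_\ell=2^{-\ell}w_0$ for $0\le\ell<L$. In any forest, the edges
whose price is not a threshold contribute at most $n2^{-L}w_0\le\OPT/2$. A node
is \emph{active} if some blue edge leaves it. The algorithm returns the better
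of the two forests given by the next two lemmas.

Let $A$ be the maximum weight of a family of pairwise disjoint active nodes, of
any levels.

\begin{lemma}\label{lem:nodes}
A forest of value at least $A/3$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The nodes form a laminar family, so dynamic programming finds a family of
weight $A$. For each member $X$, choose a blue edge $e_X$ leaving $X$. Draw an
arc from $X$ to the member containing the other end of $e_X$, if there is one.
A digraph with out-degrees at most one is $3$-colorable. Keep the heaviest
color class and its edges. For each kept $X$, the edge $e_X$ is the only kept
edge that leaves $X$. So the kept edges form a forest, in which $e_X$ has price
at least $w(X)$.
\end{proof}

A \emph{cell} is a triple $(Z,\ell,b)$ with $\ell\le b$, where $Z$ is a union
of one or two nodes of level $\ell$ and contains at most $s2^h$ active nodes of
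level $b$. Its \emph{value} is the maximum of
$\sum_{e\in F'}\min\{\pi_{F'}(e),w_\ell\}$ over all sets $F'$ of blue edges
inside $Z$ that form a forest on the nodes of level $b$. Let $A'$ be the
maximum total value of cells with pairwise disjoint sets $Z$.

\begin{lemma}\label{lem:cells}
A forest of value at least $A'/4$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The prices $\pi_{F'}$ depend only on which pairs of nodes of level $b$ are
joined by $F'$. Since $s2^h\le4^h\le\sqrt{\log n}$, the value of a cell can be
found by trying at most $n$ sets of pairs.

Order $V$ so that every node is an interval. Each $Z$ is then a union of at
most two intervals. Bar-Yehuda et al.~\cite{BY} give a $4$-approximation for
choosing pairwise disjoint sets of this form with maximum total value. Let
$F^*$ be the union of the optimal sets $F'$ of the chosen cells. No edge of
$F^*\cup R_{<w_\ell}$ leaves a chosen cell $(Z,\ell,b)$. Hence $F^*$ is a
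forest, and $\pi_{F^*}(e)\ge\min\{\pi_{F'}(e),w_\ell\}$ for every $e\in F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $F$ be optimal. By~\eqref{eq:levels}, its paid components have weight at
least $\OPT/2$. All nodes of a paid component are active. Divide the levels
into $L/h$ \emph{windows} of $h$ consecutive levels. Call a paid component
\emph{efficient} if it has at most $s$ nodes and contains at most $s2^h$ active
nodes of the last level $b$ of its window.

The active nodes of any one level have weight at most $A$, and
$w_\ell\le2^hw_b$ within a window. So on each level, the paid components that
are not efficient have weight at most $2A/s$.

Call an efficient component \emph{outer} if it does not lie in an efficient
component of an earlier level of the same window. The outer components of a
window are pairwise disjoint, so their weight is at most $A$.

Every other efficient component lies in an outer one of an earlier level, and
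so does the edge matched with it in~\eqref{eq:levels}. Number the nodes of each
outer component by distinct residues modulo $s$. Give each of these edges the
sum of the numbers of the nodes containing its two ends. For a fixed window and
a fixed sum $r$, the edges lie in pairwise disjoint cells, formed within each
outer component by the nodes numbered $i$ and $r-i$. They are bridges of
$F\cup R_{<w_b}$, so they form a forest on the nodes of level $b$. Their prices
are below $w_\ell$, where $\ell$ is the level of the outer component, and do
not decrease when the rest of $F$ is deleted. Their total price is therefore at
most $A'$.

There are $L/h$ windows and $s$ sums, so
\[
\frac{\OPT}{2}\le\frac{2L}{s}A+\frac{L}{h}A+\frac{Ls}{h}A'
=O\Bigl(\frac{\log n}{\sqrt{\log\log n}}\Bigr)\cdot\max\{A,A'\}.
\]
The theorem follows from Lemmas~\ref{lem:nodes} and~\ref{lem:cells}.
\end{proof}

\appendix
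\section{Proof of Lemma~\ref{lem:base}}\label{app}

We use the standard label cover problem obtained from the PCP
theorem~\cite{ALMSS}, Feige's regular form of 3SAT~\cite{Feige}, and parallel
repetition~\cite{Raz}. There is a constant $\kappa>0$ such that, given
$\varphi$ and $r\ge1$, one can construct in time $|\varphi|^{O(r)}$ a bipartite
graph with the following properties. Left vertices have degree $3^r$ and $7^r$
possible labels. Right vertices have degree $5^r$ and $2^r$ possible labels.
Each edge $e$ carries a map $g_e$ from the labels of its left end to the labels
of its right end. If $\varphi$ is satisfiable, some labeling agrees with all
these maps. Otherwise, every labeling agrees with at most a fraction
$2^{-\kappa r}$ of them.

Choose $r=O(\log K)$ with $2^{-\kappa r}\le1/(24K)$ and $3^r\ge4K$, and let
$q=21^r+10^r+1$. Take $2Lq$ disjoint copies of the graph, which preserves the
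properties above. Let $E$ be the resulting edge set, and let $E(u)$ be the set
of edges at a vertex $u$.

Create a \emph{point} $(u,e,e',a)$ for each vertex $u$, all $e,e'\in E(u)$, and
each label $a$ of $u$. There are $(q-1)|E|$ points. For $e\in E(u)$ and a label
$a$, let
\[
X(u,e,a)=\{(u,e,e',a)\mid e'\in E(u)\}\ \cup\
\{(u,e',e,a')\mid e'\in E(u),\ a'\ne a\}.
\]
For fixed $u$ and $a$, these sets partition the points of $u$. If $a\ne a'$,
then $X(u,e,a)$ and $X(u,e',a')$ share the point $(u,e,e',a)$, even when
$e=e'$.

For an edge $e$ with left end $u$ and right end $u'$, and a label $a$ of $u$,
call $X(u,e,a)\cup X(u',e,g_e(a))$ an \emph{option}. There are $7^r|E|$
options, each with $q-1$ points. If $\varphi$ is satisfiable, then some $|E|$
options partition the points. Conversely, pairwise disjoint options use at most
one label at each vertex and belong to distinct edges. So if $\varphi$ is
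unsatisfiable, there are at most $|E|/(24K)$ pairwise disjoint options.

The vectors have one coordinate for each point. We create three kinds of items.
\begin{itemize}
\item Each point $p$ gives a \emph{point item} with vector $\mathbf{1}_{\{p\}}$.
\item Each option $T$ gives an \emph{option item} with vector $-\mathbf{1}_T$.
\item Each option $T$ also gives a \emph{filler} with vector $\mathbf{1}_T$. In
addition, we partition the points arbitrarily into $|E|$ sets of size $q-1$,
and each of these sets $T'$ gives a filler with vector $-\mathbf{1}_{T'}$.
\end{itemize}
The number of fillers is a multiple of $2L$. Split them into batches of size
$2L$, and identify each batch with the vertices of the cube $\{0,1\}^{K+1}$.
For each cube edge, add a new coordinate in which one end has entry $1$, the
other end has entry $-1$, and all other items have entry $0$.

The vectors sum to zero, and each has $\ell_1$-norm at most $(q-1)+(K+1)=D$.
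The number of items is $N=(q+2\cdot7^r)|E|$, which is a multiple of $q$. Let
$M=N/q$.

For (a), let $M'=|E|$. Each option in a partition of the points gives a
zero-sum set of $q$ items, namely its option item and its point items. The
remaining items form $Z_0$, and they also sum to zero. Moreover,
\[
0<1-\frac{M'}{M}=\frac{2\cdot7^r}{q+2\cdot7^r}\le\frac{2}{3^r}\le\frac1{2K}.
\]

For (b), let $\eta=\sum_i\|v(Z_i)\|_1$. Each $Z_i$ contains at most half of the
vertices of each cube. By the edge-isoperimetric inequality for the cube, the
number of cube edges leaving $Z_i$ is at least the number of fillers in $Z_i$.
So $\bigcup_iZ_i$ contains at most $\eta$ fillers. Let $P$ and $\mathcal{O}$ be
the sets of points and options whose point items and option items lie in
$\bigcup_iZ_i$. The point coordinates give
\[
\Bigl\|\mathbf{1}_P-\sum_{T\in\mathcal{O}}\mathbf{1}_T\Bigr\|_1
\le\eta+(q-1)\eta=q\eta .
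\]
In particular, $|P|\le(q-1)|\mathcal{O}|+q\eta$.

Let $d(p)$ be the number of options in $\mathcal{O}$ that contain $p$. The same
inequality gives $\sum_p\max\{d(p)-1,0\}\le q\eta$. Deleting an option that
meets another one lowers this sum by at least one. So at most $q\eta$ deletions
leave pairwise disjoint options, and $|\mathcal{O}|\le|E|/(24K)+q\eta$. Hence
\[
\sum_i|Z_i|\le|P|+|\mathcal{O}|+\eta
\le\frac{q|E|}{24K}+(q^2+q+1)\eta
\le\frac{N}{24K}+3D^2\eta . \qquad\qed
\]

\makeatletter
\def\@currentlabel{2}\label{sec:preliminaries-ref}
\makeatother

\end{document}
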